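\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hop}{hop}
\DeclareMathOperator{\area}{area}
\newcommand{\cP}{\mathcal{P}}
\let\le\leqslant
\let\ge\geqslant

\title{Characterising surfaces with quasi-isometric \\ simplicial triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a complete Riemannian surface $\Sigma$ of locally bounded genus has a triangulation $G$ for which $G^{(1)}\hookrightarrow\Sigma$ is a quasi-isometry if and only if $\Sigma$ has finite uniform dimension, and if and only if $\Sigma$ coarsely embeds into some nowhere dense graph. For these surfaces, this determines exactly when a question of Georgakopoulos has a positive answer, and shows that the answer is a quasi-isometry invariant. We also strengthen a recent counterexample of Davies: there is a non-positively curved surface whose injectivity radius tends to infinity and which is not quasi-isometric, by any map, to any nowhere dense graph.
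\end{abstract}

\section{Introduction}\label{sec:intro}

Every complete Riemannian surface $\Sigma$ can be approximated, up to an arbitrarily small additive error, by a metric graph that triangulates it \cite{GV,NR}. Georgakopoulos \cite{MO} asked whether the edge lengths can be dispensed with. That is, must $\Sigma$ have a triangulation $G$ such that the inclusion $G^{(1)}\hookrightarrow\Sigma$ is a quasi-isometry when every edge of the 1-skeleton $G^{(1)}$ is given length 1? We call such a $G$ a \emph{quasi-isometric simplicial triangulation}.

Positive answers were given by Bowditch \cite{Bow} for manifolds of bounded geometry, by Georgakopoulos and Vigolo \cite{GV} for surfaces with uniform nets, and by Davies \cite{Dstring} for surfaces of bounded genus. Davies \cite{D} then showed that the answer in general is negative, even for surfaces of large systole.

This leaves two basic problems. The first is to find what separates the surfaces that have such triangulations from those that do not. The second is to decide whether the obstruction belongs to the coarse geometry of the surface at all. The argument in \cite{D} rests on the fact that crossing paths of an embedded graph share a vertex, and so it says nothing about graphs that are only abstractly quasi-isometric to $\Sigma$. To transfer results from graph theory to surfaces, any sufficiently sparse graph of this kind would often do.

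We solve both problems for surfaces of \emph{locally bounded genus}, meaning that for every $r$ there is a $g$ such that every ball of radius $r$ has Euler genus at most $g$. No bound on the curvature, or on how fast $g$ grows with $r$, is assumed.

The \emph{$\delta$-components} of a subset $A$ of a metric space are the components of the graph on $A$ in which points at distance at most $\delta$ are adjacent. A \emph{$(c,\delta,D)$-colouring} of the space is a colouring of its points with $c$ colours such that every $\delta$-component of every colour class has diameter at most $D$. Here $c$ is a positive integer and $\delta,D$ are positive reals. A space has \emph{finite uniform dimension} if there is a $c$ such that for every $D$ it has a $(c,\delta,D)$-colouring for some $\delta$. This is the colouring form of a classical notion \cite{Isb}. Exchanging the roles of $\delta$ and $D$ in the quantifiers gives the definition of finite asymptotic dimension.

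\begin{theorem}\label{main}
A complete Riemannian surface of locally bounded genus has a quasi-isometric simplicial triangulation if and only if it has finite uniform dimension.
\end{theorem}

Thus a question about large scales is decided by an invariant that only sees arbitrarily small ones. The two are linked through the theory of sparse graphs. A graph $H$ is a \emph{depth-$r$ minor} of a graph $Q$ if it has a minor model in $Q$ whose branch sets have radius at most $r$. A class of graphs is \emph{nowhere dense} if for every $r$, some finite complete graph is not a depth-$r$ minor of any of its members. We use the same term for a single infinite graph. Graphs of bounded degree, graphs excluding a minor, and graphs that locally exclude a minor are all nowhere dense. Our full result is the following.

\begin{theorem}\label{main2}
For a complete Riemannian surface $\Sigma$ of locally bounded genus, the following are equivalent.
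\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Sigma$ has a quasi-isometric simplicial triangulation.
\item There is an embedded graph $G\subset\Sigma$ for which $G^{(1)}\hookrightarrow\Sigma$ is a quasi-isometry.
\item $\Sigma$ coarsely embeds into a nowhere dense graph.
\item $\Sigma$ has a $(c,\delta,D)$-colouring for some $c,\delta,D$.
\item $\Sigma$ has finite uniform dimension.
\end{enumerate}
\end{theorem}

Among surfaces of locally bounded genus, property (i) is therefore invariant under quasi-isometries by (iii), and under uniform homeomorphisms by (v). By (iv), it holds whenever the asymptotic dimension is finite. Moreover, if (i) fails, then nothing is gained by giving up the embedding. This leads to a much stronger form of Davies's counterexample.

\begin{theorem}\label{example}
For every $K\ge0$, there is a complete Riemannian surface of non-positive curvature and systole at least $K$, whose injectivity radius tends to infinity, and which does not coarsely embed into any nowhere dense graph.
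\end{theorem}

Theorem~\ref{main2} has two main ingredients, and neither is particular to surfaces. Theorem~\ref{colouring} shows that (iii) implies (iv) for every metric space. Its proof uses the splitter game of Grohe, Kreutzer, and Siebertz \cite{GKS}. Theorem~\ref{gluing} is a local-to-global principle for the shortcut partitions of Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than \cite{CCLMST}. We prove these and deduce the theorems above in the next section. In Section~\ref{sec:conclude} we give the corresponding characterisation for metric graphs, and show that the shallow analogue of the fat minor conjecture fails even for locally chordal graphs.

\section{Proof}\label{sec:proof}

We begin by fixing some terminology.

A map $f:X\to Y$ between metric spaces is an \emph{$(M,A)$-quasi-isometry} if
\[
M^{-1}d_X(x,y)-A\le d_Y(f(x),f(y))\le Md_X(x,y)+A
\]
for all $x,y\in X$, and all of $Y$ lies within distance $A$ of $f(X)$. It is a \emph{coarse embedding} if for every $r$ there is an $R$ such that whenever one of $d_X(x,y)$ and $d_Y(f(x),f(y))$ is at most $r$, the other is at most $R$. Every quasi-isometry is a coarse embedding.

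Riemannian surfaces are connected and have no boundary. A \emph{triangulation} of $\Sigma$ is a locally finite simplicial complex together with a homeomorphism onto $\Sigma$. The \emph{Euler genus} of a connected open set $U\subseteq\Sigma$ is the supremum of the Euler genera of the closed surfaces obtained by capping off compact connected subsurfaces of $U$ with disks. By Euler's formula, for every $g$ there is a $t$ such that no graph embedded in a set of Euler genus at most $g$ has a $K_t$ minor.

A \emph{weighted graph} has positive edge lengths, and in all other graphs edges have length 1. We write $N^r_G[A]$ for the set of vertices within distance $r$ of $A$ in $G$.

\medskip

Our first aim is to extract a colouring from a coarse embedding. Fix an integer $r\ge1$. We define the \emph{rank} $\rk_r(H)$ of a possibly infinite graph $H$ recursively. Every graph has rank at least $0$. We have $\rk_r(H)\ge k+1$ if there is a vertex $v$ such that the ball $B=H[N_H^r[v]]$ satisfies $\rk_r(B-w)\ge k$ for every $w\in V(B)$.

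Rank cannot decrease on passing from an induced subgraph $H$ to a larger graph $H'$. Indeed, let $v$ and $B$ be as above, and let $B'$ be the ball about $v$ in $H'$. Then $B'-w$ contains $B-w$ if $w\in V(B)$ and contains $B-v$ otherwise, so the claim follows by induction on $k$.

For a finite graph, the rank is the number of rounds that Splitter needs to win the radius-$r$ splitter game, deleting one vertex in each round. The version of the game in \cite{GKS} allows a bounded number of deletions per round, which changes the number of rounds by at most a constant factor.

\begin{theorem}[Grohe, Kreutzer, Siebertz \cite{GKS}]\label{splitter}
For every nowhere dense class of finite graphs and every $r$, there is a $k$ such that $\rk_r(H)\le k$ for every graph $H$ in the class.
\end{theorem}

Ohlmann, Pilipczuk, Przybyszewski, and Toru\'nczyk \cite{OPPT} showed that Splitter has only boundedly many moves that make progress, and used this to make canonical choices. A constructive proof was given by Fuchser, M\"ahlmann, and Siebertz \cite{FMS}. We use their idea in the following form, and include a proof since we need it for infinite graphs. Let $n_0=0$ and $n_{k+1}=1+rn_k(n_k+1)$.

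\begin{lemma}\label{witness}
If $\rk_r(H)\ge k$, then $H$ has an induced subgraph of rank at least $k$ with at most $n_k$ vertices.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Suppose that it holds for $k$, and that $v$ and $B$ show that $\rk_r(H)\ge k+1$. Choose a set $U\subseteq V(B-v)$ of size at most $n_k$ that induces a graph of rank at least $k$. For each $w\in U$, choose another such set $U_w\subseteq V(B-w)$. Let $W$ consist of $v$ and the vertices of one shortest path from $v$ to each vertex of these sets. Then $|W|\le n_{k+1}$, and $H[W]$ is its own ball of radius $r$ about $v$. For $w\in W$, the set $W\setminus\{w\}$ contains $U_w$ if $w\in U$, and contains $U$ otherwise. Hence $\rk_r(H[W])\ge k+1$.
\end{proof}

By Lemma~\ref{witness}, Theorem~\ref{splitter} also holds for nowhere dense classes of infinite graphs. We can now prove the first ingredient. The point is that the radius $r$ stays fixed while we consider many nested balls of $X$.

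\begin{theorem}\label{colouring}
For all positive integers $k,\ell$, there is an $N$ with the following property. Let $X$ be a metric space, let $Q$ be a graph with $\rk_{2\ell}(Q)\le k$, and let $f:X\to V(Q)$ satisfy $d_Q(f(x),f(y))\le\ell$ whenever $d_X(x,y)\le1$. Then $X$ can be coloured with $N^2$ colours so that the image of every $(1/N)$-component of a colour class has diameter at most $4\ell$ in $Q$.
\end{theorem}

\begin{proof}
Set $r=2\ell$ and $N=kn_k$. For $x\in X$ and $0\le j\le N$, let
\[
H_j(x)=Q\Big[N^\ell_Q\big[\{f(y):d_X(x,y)\le j/N\}\big]\Big].
\]
Let $H$ be one of these graphs. It contains $N_Q^\ell[f(x)]$, so each $f(y)$ in its definition is within distance $\ell$ of $f(x)$ in $H$. Therefore $H$ is its own ball of radius $r$ about $f(x)$. Define
\[
S(H)=\{w\in V(H):\rk_r(H-w)<\rk_r(H)\}.
\]
This set is non-empty, as otherwise the definition of rank, applied with $v=f(x)$, would give $\rk_r(H)\ge\rk_r(H)+1$. It is contained in every induced subgraph of $H$ that has the same rank as $H$, so $|S(H)|\le n_k$ by Lemma~\ref{witness}. Call the pair $(\rk_r(H),|S(H)|)$ the \emph{type} of $H$. There are at most $N$ types.

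Now let $H\subseteq H'$ be two of these graphs with the same rank. If $w\in S(H')$, then
\[
\rk_r(H-w)\le\rk_r(H'-w)<\rk_r(H),
\]
so $w$ is a vertex of $H$ and lies in $S(H)$. Hence $S(H')\subseteq S(H)$. In particular,
\begin{equation}\label{eq:stable}
\text{if $H\subseteq H'$ have the same type, then $S(H)=S(H')$.}
\end{equation}

For each $x$, two of the $N+1$ graphs $H_0(x)\subseteq\dots\subseteq H_N(x)$ have the same type, and by the previous paragraph so does every graph between them. We may therefore choose $j<N$ such that $H_j(x)$ and $H_{j+1}(x)$ have the same type $\tau$. Give $x$ the colour $(j,\tau)$, and let $S_x=S(H_j(x))$.

Suppose that $x$ and $y$ both have colour $(j,\tau)$ and that $d_X(x,y)\le1/N$. Then $H_j(x)$ and $H_j(y)$ are both contained in $H_{j+1}(x)$, and all three graphs have type $\tau$. So $S_x=S_y$ by \eqref{eq:stable}. It follows that $S_x$ is constant on each $(1/N)$-component of a colour class. The image of that component lies within distance $2\ell$ of any one vertex of this common set.
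\end{proof}

We turn to the second ingredient. A partition $\cP$ of the vertices of a weighted graph $G$ has \emph{width} at most $D$ if every part induces a connected subgraph whose diameter, in its own metric, is at most $D$. Let $G/\cP$ be the unweighted graph obtained by contracting the parts, and let $\hop_\cP(u,v)$ be the distance in $G/\cP$ between the parts containing $u$ and $v$. We need the following consequence of the shortcut partition theorem. It is obtained by applying that theorem to each component of diameter greater than $\Delta$, with $\varepsilon$ equal to $\Delta$ divided by this diameter.

\begin{theorem}[Chang, Conroy, Le, Milenkovi\'c, Solomon, Than \cite{CCLMST}]\label{shortcut}
For every $t$, there is a positive integer $h$ such that for every $\Delta>0$, every finite $K_t$-minor-free weighted graph $G$ has a partition $\cP$ of width at most $\Delta$ with $\hop_\cP(u,v)\le h$ whenever $d_G(u,v)\le\Delta$.
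\end{theorem}

We extend this to graphs that are covered, with some overlap, by boundedly many minor-free subgraphs. As in the finite union theorem for asymptotic dimension (see \cite{BD}), we treat the subgraphs one at a time and at increasing scales. Partitions of different subgraphs cannot simply be superimposed, since their parts may cut each other into arbitrarily many pieces. Instead, we contract the parts found so far, and show that this changes the metric very little.

\begin{theorem}\label{gluing}
For all $c,t$, there is an $M$ with the following property. Let $G$ be a connected weighted graph in which every ball has finitely many vertices. Suppose that $V(G)=A_1\cup\dots\cup A_c$, where each $G[N^1_G[A_i]]$ is $K_t$-minor-free. Then $G$ has a partition $\cP$ of width at most $1$ such that $\hop_\cP(u,v)\le Md_G(u,v)+M$ for all $u,v\in V(G)$.
\end{theorem}

\begin{proof}
Let $h$ be given by Theorem~\ref{shortcut}. Set $D_i=(8h+3)^{i-c}/c$ for $0\le i\le c$, and $s=D_0$. It is enough to find a partition of width at most 1 such that
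\begin{equation}\label{eq:hop}
\hop_\cP(u,v)\le h\quad\text{whenever } d_G(u,v)\le s.
\end{equation}
Indeed, a path of length $L$ can be cut greedily into at most $L/s+1$ pieces, each consisting of a path of length at most $s$ followed by at most one edge. So we may then take $M=(h+1)/s$.

In proving \eqref{eq:hop} we do not use connectivity, and we may delete every edge of length greater than $s$. We may also assume that $G$ is finite. To see this, take suitable partitions of an exhausting sequence of finite induced subgraphs. There are only finitely many possibilities for the part containing a given vertex, so along some subsequence each such part is eventually constant. The limit is a partition of width at most 1. It satisfies \eqref{eq:hop}, since for a given $u$ this condition only concerns parts within distance $2h+1$ of $u$.

Let $W_i=N_G^{1-i/c}[A_1\cup\dots\cup A_i]$, so that $W_0=\emptyset$ and $W_c=V(G)$. For $0\le i\le c$, we construct a partition $\cP_i$ of $V(G)$ of width at most $D_i$ such that
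\begin{equation}\label{eq:ind}
\hop_{\cP_i}(u,v)\le h\quad\text{whenever $u\in W_i$ and $d_G(u,v)\le s$.}
\end{equation}
Then $\cP_c$ is as required. Let $\cP_0$ be the partition into singletons.

Suppose that $\cP_i$ has been constructed for some $i<c$, and write $D=D_i$ and $\Delta=(4h+1)D$. Call a part of $\cP_i$ \emph{frozen} if it is contained in $W_i$. Obtain $G'$ from $G$ by contracting each frozen part to a \emph{frozen vertex}. Give length $D$ to every edge incident with a frozen vertex, and let the other edges keep their lengths. Since $s\le D$, no edge has become shorter, and every edge of $G'$ has length at most $D$. Let $\pi:V(G)\to V(G')$ be the quotient map. We claim the following.
\begin{enumerate}[label=(\alph*)]
\item If $d_G(u,v)\le s$, then $d_{G'}(\pi(u),\pi(v))\le\Delta$.
\item If $R$ is a path of length at most $\Delta$ in $G'$, then $\pi^{-1}(V(R))$ induces a connected subgraph of $G$ of diameter at most $D_{i+1}$.
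\end{enumerate}

For (a), consider a shortest path from $u$ to $v$ in $G$. If it avoids the frozen parts, then it is a path of the same length in $G'$. Otherwise it contains a vertex $z\in W_i$, and applying \eqref{eq:ind} to $z,u$ and to $z,v$ gives $\hop_{\cP_i}(u,v)\le2h$. Each part of $\cP_i$ is either contracted to a vertex or left unchanged, so its image in $G'$ has diameter at most $D$. Hence $d_{G'}(\pi(u),\pi(v))\le(2h+1)D+2hD=\Delta$.

For (b), suppose that $R$ has $m$ frozen vertices. Then it has at least $m-1$ edges of length $D$, so $mD\le\Delta+D$. The edges of $R$ come from edges of $G$ of total length at most $\Delta$, and each frozen part can be crossed at a cost of at most $D$. So the diameter is at most $2\Delta+D=D_{i+1}$.

Let $H$ be the subgraph of $G'$ induced by the vertices whose preimages are contained in $N_G^1[A_{i+1}]$. It is a minor of $G[N^1_G[A_{i+1}]]$, so we may apply Theorem~\ref{shortcut} to $H$ and $\Delta$. Extend the resulting partition to $G'$ by adding singletons, and let $\cP_{i+1}$ be its preimage under $\pi$. By (b), this partition has width at most $D_{i+1}$. Note that every frozen part lies inside a single part of $\cP_{i+1}$.

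It remains to verify \eqref{eq:ind} for $i+1$. Let $u\in W_{i+1}$ and $d_G(u,v)\le s$. Suppose first that $u$ is within distance $1-(i+1)/c$ of $A_{i+1}$. By (a), there is a path $R$ of length at most $\Delta$ from $\pi(u)$ to $\pi(v)$ in $G'$. By (b), its preimage lies within distance $D_{i+1}\le1/c$ of $u$, and hence in $N_G^1[A_{i+1}]$. So $R$ is a path of $H$, and $\hop_{\cP_{i+1}}(u,v)\le h$.

Otherwise, $u$ is within distance $1-(i+1)/c$ of $A_1\cup\dots\cup A_i$, and so $N_G^{1/c}[u]\subseteq W_i$. By \eqref{eq:ind}, there is a path of at most $h+1$ parts in $G/\cP_i$ from the part of $u$ to the part of $v$. These parts lie within distance $(2h+1)D\le1/c$ of $u$, so they are all frozen. Each is therefore contained in a part of $\cP_{i+1}$, and again $\hop_{\cP_{i+1}}(u,v)\le h$.
\end{proof}

To apply this to a surface, we first approximate the surface by a weighted triangulation. Much sharper approximations are known \cite{GV,NR}, but the following elementary one is enough.

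\begin{lemma}\label{fine}
Every complete Riemannian surface $\Sigma$ has a triangulation $T$ whose triangles have diameter at most $1$, whose edges have length at most $1$, and which satisfies $d_\Sigma(x,y)\le d_T(x,y)\le4d_\Sigma(x,y)+10$ for all vertices $x,y$. Here $d_T$ is the metric of the 1-skeleton with each edge weighted by its length in $\Sigma$.
\end{lemma}

\begin{proof}
Take a smooth triangulation $T_0$ so fine that every segment that is straight in the affine structure of a triangle has length at most 1. For each pair of vertices of $T_0$ at distance at most 3 in $\Sigma$, choose a piecewise straight path of length at most 4 between them. Such a path is obtained by perturbing a shortest path so that it meets the 1-skeleton in finitely many points, and then inscribing a fine polygon. Bounded subsets of $\Sigma$ are relatively compact, so each triangle meets only finitely many of these paths.

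Extend every straight piece to a full chord of its triangle, and make all ends of pieces, ends of chords and crossings of chords into vertices. The chords cut the triangles into convex polygons. Obtain $T$ by joining an interior point of each polygon to all the vertices on its boundary by straight segments.

Every vertex of $T$ is joined, by at most three straight segments in the 1-skeleton, to a corner of a triangle of $T_0$ that contains it. Given vertices $x,y$, divide a shortest path between them in $\Sigma$ into $\lceil d_\Sigma(x,y)\rceil$ pieces of length at most 1. Replace each division point by a corner of a triangle of $T_0$ containing it, using the corners just described for $x$ and $y$. Consecutive corners are at distance at most 3 in $\Sigma$, so $d_T(x,y)\le4\lceil d_\Sigma(x,y)\rceil+6$. The remaining assertions are immediate.
\end{proof}

We now obtain a general sufficient condition for the existence of a triangulation. The case $c=1$ is the theorem of Davies \cite{Dstring} for surfaces of bounded genus, without his bounds on the constants.

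\begin{theorem}\label{sufficient}
Let $\Sigma=A_1\cup\dots\cup A_c$ be a complete Riemannian surface. Suppose that for some $\delta>0$ and some $g$, every component of the open $\delta$-neighbourhood of every $A_i$ has Euler genus at most $g$. Then $\Sigma$ has a quasi-isometric simplicial triangulation whose triangles have bounded diameter.
\end{theorem}

\begin{proof}
After rescaling, we may assume that $\delta=3$. Take $T$ as in Lemma~\ref{fine}. The subgraph of its weighted 1-skeleton induced by $N_T^1[A_i\cap V(T)]$ is drawn within distance 2 of $A_i$, so it has no $K_t$ minor for some $t$ depending only on $g$. Since $\Sigma$ is complete, every ball of $T$ has finitely many vertices. Let $\cP$ and $M$ be given by Theorem~\ref{gluing}.

Choose a spanning tree $Y_P$ of each part $P\in\cP$. Let $T''$ be the second barycentric subdivision of $T$, and let $E_P$ be the union of the closed triangles of $T''$ that meet $Y_P$. The trees $Y_P$ are finite, pairwise disjoint subcomplexes of $T$. So the sets $E_P$ are pairwise disjoint regular neighbourhoods of them, and each $E_P$ is a closed disk with $Y_P$ in its interior (see \cite[Chapter 3]{RS}). Replace the triangulation of each $E_P$ by the cone over its boundary cycle, with a new apex $v_P$ in the interior of $E_P$. This gives a triangulation $G$ of $\Sigma$. Write $d_G$ for the metric of $G^{(1)}$, in which edges have length 1.

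Every point of $E_P$ is within distance 1 of $P$, so every triangle of $G$ has diameter at most 3. Hence $d_\Sigma(x,y)\le3d_G(x,y)$ for all vertices $x,y$ of $G$, and every point of $\Sigma$ is within distance 3 of a vertex.

For the other inequality, let $\phi:V(T'')\to V(G)$ send the vertices in the interior of each $E_P$ to $v_P$ and fix all other vertices. Every edge of $T''$ is either an edge of $G$ or contained in some $E_P$, so $\phi$ sends adjacent vertices to vertices at distance at most 2. An edge of $T$ is a path with four edges in $T''$. It follows that $d_G(\phi(u),\phi(v))\le8\hop_\cP(u,v)$ for all $u,v\in V(T)$.

Every vertex of $T''$ is at most three edges away from a corner of a triangle of $T$ containing it. So for every vertex $x$ of $G$, including the apices, there is an $\hat x\in V(T)$ with $d_\Sigma(x,\hat x)\le1$ and $d_G(x,\phi(\hat x))\le6$. For all vertices $x,y$ of $G$, we conclude that
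\[
d_G(x,y)\le12+8M\big(d_T(\hat x,\hat y)+1\big)\le12+8M\big(4d_\Sigma(x,y)+19\big).
\]
As the edges of $G$ have bounded diameter in both metrics, $G^{(1)}\hookrightarrow\Sigma$ is a quasi-isometry.
\end{proof}

For condition (v) we need one more known result, the uniform bound on the Assouad--Nagata dimension of surfaces of bounded genus.

\begin{theorem}[Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot, Scott \cite{BBEGLPS}]\label{nagata}
For every $g$, there is a $\lambda$ such that every closed Riemannian surface of Euler genus at most $g$ has a $(3,\epsilon,\lambda\epsilon)$-colouring for every $\epsilon>0$.
\end{theorem}

We can now prove Theorem~\ref{main2}, and with it Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{main2}]
Clearly (i) implies (ii), and (v) implies (iv).

Suppose that (ii) holds. A depth-$r$ model of $K_t$ in $G$ lies in a ball of $G^{(1)}$ whose radius depends only on $r$. It is therefore drawn in a ball of $\Sigma$ whose radius does not depend on $t$. Since $\Sigma$ has locally bounded genus, $t$ is bounded in terms of $r$. So $G$ is nowhere dense, and a quasi-inverse of the inclusion gives (iii).

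Suppose that (iii) holds, and let $f:\Sigma\to V(Q)$ be a coarse embedding into a nowhere dense graph. Choose $\ell$ so that points at distance at most 1 have images at distance at most $\ell$. By Theorem~\ref{splitter} and Lemma~\ref{witness}, $\rk_{2\ell}(Q)$ is finite, so Theorem~\ref{colouring} applies. As $f$ is a coarse embedding, sets whose images have diameter at most $4\ell$ have uniformly bounded diameter. This gives (iv).

Finally, suppose that $\Sigma$ has a $(c,\delta,D)$-colouring. The open $(\delta/2)$-neighbourhoods of distinct $\delta$-components of a colour class are disjoint. So every component of the open $(\delta/2)$-neighbourhood of a colour class lies in a ball of radius $D+\delta$. These components therefore have bounded Euler genus, and Theorem~\ref{sufficient} gives (i).

To obtain (v), let $g$ bound the Euler genus of the balls of radius $3D$, and take $\lambda$ from Theorem~\ref{nagata}. Let $C$ be a $\delta$-component of a colour class and let $x\in C$. Choose a compact connected subsurface of the open ball of radius $3D$ about $x$ whose interior contains the closed ball of radius $2D$. Cap it off with disks and extend the metric smoothly. The result is a closed Riemannian surface of Euler genus at most $g$. Distances between points of $C$ are unchanged, since a path of length at most $D$ starting in $C$ stays within distance $2D$ of $x$. So $C$ has a $(3,\epsilon,\lambda\epsilon)$-colouring for every $\epsilon>0$. Using these to refine the original colouring, we obtain a $(3c,\epsilon,\lambda\epsilon)$-colouring of $\Sigma$ for every $0<\epsilon\le\delta$. This gives (v).
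\end{proof}

To prove Theorem~\ref{example}, it now suffices to violate (iv). We do this with the standard isoperimetric argument by which expanders are shown to have infinite asymptotic dimension.

\begin{proof}[Proof of Theorem~\ref{example}]
Closed hyperbolic surfaces of arbitrarily large injectivity radius exist, because surface groups are residually finite. So for every integer $n\ge\max\{K,2\}$, there is a closed surface $S_n$ of constant curvature $-n^2$ and injectivity radius at least $100n$. Choose $p_n,q_n\in S_n$ at distance $50n$. In polar coordinates about either point, the metric is $d\rho^2+\sigma_n(\rho)^2d\theta^2$, where $\sigma_n(\rho)=\sinh(n\rho)/n$.

For each $n$, remove the open disk of radius $n$ about $q_n$ and the open disk of radius $n+1$ about $p_{n+1}$. Join the two boundary circles by a \emph{neck} $[0,2n+1]\times S^1$ with metric $dz^2+\sigma(z)^2d\theta^2$. Here $\sigma\ge n$ is a smooth convex function obtained by rounding the two corners of the convex function
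\[
\max\{\sigma_n(n-z),\ n,\ \sigma_{n+1}(z-n)\}.
\]
Since $\sigma_n(n)>n$, the metrics fit together smoothly. The resulting surface $\Sigma$ is complete, and it is non-positively curved because the curvature on a neck is $-\sigma''/\sigma$.

Let $x$ lie in what remains of $S_n$ or in the neck that follows it, and consider the ball of radius $n/2$ about $x$. If it meets no neck, then it is a disk in $S_n$. Otherwise it lies in the cylinder formed by a neck together with collars of width $n$ at both ends, and every non-contractible loop in this cylinder has length at least $2\pi(n-1)>n$. In both cases, every loop through $x$ of length less than $n$ is contractible. So $\Sigma$ has systole at least $K$ and, as the curvature is non-positive, the injectivity radius at $x$ is at least $n/2$. For each $r$, the balls of radius $r$ centred outside some compact set are therefore disks. Hence $\Sigma$ has locally bounded genus.

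By Theorem~\ref{main2}, it remains to show that $\Sigma$ has no $(c,\delta,D)$-colouring. Suppose that it has one, and take any $n>D+\delta$ for which $S_n$ is defined. Let $U$ be the set of points of $S_n$ at distance at least $2n$ from both $p_n$ and $q_n$. The disks of radius $25n$ about these two points are disjoint, so $\area(U)\ge\frac12\area(S_n)$.

For each of the finitely many $\delta$-components $C$ of colour classes that meet $U$, let
\[
\psi_C(x)=\max\{0,\ 1-3d_\Sigma(x,C)/\delta\}.
\]
This function is $(3/\delta)$-Lipschitz. Its support lies in an open ball of radius $n$ about a point of $U$, which is contained in $S_n$ and is isometric to a disk in the plane of curvature $-n^2$. A Busemann function $b$ on that plane satisfies $|\nabla b|=1$ and $\operatorname{div}\nabla b=n$, so
\[
n\int\psi_C=-\int\langle\nabla\psi_C,\nabla b\rangle\le\int|\nabla\psi_C|.
\]
We have $\sum_C\psi_C\ge1$ on $U$, and the functions belonging to any one colour have disjoint supports. Summing over $C$ gives
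\[
\frac n2\area(S_n)\le n\area(U)\le\frac{3c}{\delta}\area(S_n),
\]
which is false for large $n$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

A broader aim raised in \cite{D} is to understand when a metric graph can be replaced by a simplicial graph of the same kind, as is possible for planar and for minor-free graphs. Our results settle this for metric graphs that \emph{locally exclude a minor}, meaning that for every $r$ there is a $t$ such that no ball of radius $r$ contains a $K_t$ minor.

\begin{corollary}
Let $X$ be a complete, connected, locally finite metric graph that locally excludes a minor. Then $X$ is quasi-isometric to a simplicial graph that locally excludes a minor if and only if $X$ has a $(c,\delta,D)$-colouring for some $c,\delta,D$.
\end{corollary}

\begin{proof}
A simplicial graph that locally excludes a minor is nowhere dense, so necessity follows from Theorem~\ref{colouring} as before. Conversely, rescale so that $\delta=3$, and subdivide $X$ to obtain a weighted graph $G$ whose edges have length at most 1. Its balls are finite by the Hopf--Rinow theorem. If $A$ is the set of vertices of one colour, then each component of $G[N_G^1[A]]$ has its vertices within distance 1 of a single $\delta$-component of that colour. So Theorem~\ref{gluing} applies, and the resulting graph $G/\cP$ is quasi-isometric to $X$. Each of its balls is a minor of a ball of $G$ of comparable radius.
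\end{proof}

The fat minor conjecture of Georgakopoulos and Papasoglu \cite{GP} predicted that graphs excluding a fat minor are quasi-isometric to graphs excluding a minor. It is false, even in a weak form \cite{AD,DHIM}. Filtser, Le, M\"ahlmann, Pilipczuk, and Pilipczuk \cite{FLMPP} showed that classes excluding shallow fat or induced minors nevertheless have a metric form of flatness, the property that characterises nowhere dense classes. One might hope to explain this by a quasi-isometry to a nowhere dense class. This is impossible even for locally chordal graphs in the sense of \cite{AKK}, although chordal graphs are uniformly quasi-isometric to trees.

\begin{corollary}
There are finite connected graphs $G_1,G_2,\dots$ such that for every $r$, all balls of radius $r$ in $G_k$ are chordal when $k$ is large, but there are no $M,A$ for which the graphs $G_k$ are $(M,A)$-quasi-isometric to members of one nowhere dense class.
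\end{corollary}

\begin{proof}
As in \cite{D}, we start from the graphs of Erd\H{o}s and Sachs \cite{ES}. Let $F_k$ be a finite connected 4-regular graph of girth at least $k^2$, and obtain $G_k$ by joining all pairs of vertices at distance at most $k$. For fixed $r$ and large $k$, every ball of radius $r$ in $G_k$ is an induced subgraph of a power of a tree, and so is chordal.

The metrics $d_{G_k}$ and $d_{F_k}/k$ differ by less than 1. If the quasi-isometries existed, then Theorems~\ref{splitter} and~\ref{colouring} would give $(c,\delta,D)$-colourings of the spaces $(V(F_k),d_{F_k}/k)$ with $c,\delta,D$ independent of $k$. Let $m=\lfloor\delta k/2\rfloor$. As $C$ ranges over the $\delta$-components of one colour class, the sets $N^m_{F_k}[C]$ are disjoint, and for large $k$ each of them induces a forest.

If the edges meeting a non-empty vertex set $B$ of a 4-regular graph form a forest, then there are at least $3|B|$ of them, and so $|N^1[B]|\ge3|B|$. Hence $|N^m_{F_k}[C]|\ge3^m|C|$. Each colour class thus contains at most a $3^{-m}$ fraction of the vertices, and $c\ge3^m$. This fails for large $k$.
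\end{proof}

Our characterisation does not cover surfaces with unboundedly many handles in balls of a fixed radius, which the theorem of Georgakopoulos and Vigolo \cite{GV} does allow. We do not know whether (iii) implies (i) for all complete Riemannian surfaces.

Finally, suppose that $\Sigma$ has locally bounded genus and a $(c,\delta,D)$-colouring. Consider a finite map on $\Sigma$ whose countries have diameter less than $\delta/2$. Assign to each country the colour of one of its points. Each connected family of countries with the same colour then lies in a ball of radius $D+\delta$, so Heawood's theorem bounds the chromatic number of the map. It would be interesting to know whether, conversely, such a map colour theorem at one small scale is enough to give a quasi-isometric simplicial triangulation.

\end{document}
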